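\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof that Adian inverse semigroups are $E$-unitary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without diagrams, of the theorem of Inam, Meakin and Ruyle that Adian inverse semigroups are $E$-unitary.
\end{abstract}

\maketitle

\section{Introduction}

Let $P=(X,R)$ be a {\it positive presentation}, consisting of a non-empty alphabet $X$ and a set $R$ of pairs of words in $X^+$. Either set may be infinite. The {\it left graph} $LG(P)$ and the {\it right graph} $RG(P)$ are undirected graphs on the vertex set $X$, each with one edge for every $(u,v)\in R$. This edge joins the first letters of $u$ and $v$ in $LG(P)$, and their last letters in $RG(P)$. We call $P$ an {\it Adian presentation} when both graphs are cycle-free. As usual, a loop or a pair of parallel edges counts as a cycle. Adian \cite{AD} proved that for a finite presentation of this kind the semigroup $Sgp\langle X\vert R\rangle$ embeds in the group $G=Gp\langle X\vert R\rangle$, and Remmers \cite{RM} gave a geometric proof that does not need finiteness.

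The same presentation defines an inverse semigroup $S=Inv\langle X\vert R\rangle$, whose maximum group image is $G$. To say that $S$ is {\it $E$-unitary} is to say that every word in $(X\cup X^{-1})^+$ that equals $1$ in $G$ represents an idempotent of $S$. Background on these notions can be found in \cite{IS}. The partial injections of a set $\Omega$, composed from left to right, form an inverse semigroup $I(\Omega)$. The only result that we use without proof is the Wagner--Preston theorem \cite[Section 1.5]{IS}.

\begin{Prop}\label{wp}
Every inverse semigroup is isomorphic to an inverse subsemigroup of $I(\Omega)$ for some set $\Omega$.
\end{Prop}

Inam, Meakin and Ruyle \cite{IMR} showed that $S$ is $E$-unitary whenever $P$ is an Adian presentation, and theirs is the only earlier proof known to us. It starts from van Kampen's Lemma and from Remmers' results on sources, sinks and directed cycles in reduced diagrams. By repeatedly subdividing a disk diagram it finds two cells that have a side on the boundary. It then proceeds by induction, first on the number of cells and then on the number of disk components.

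The proof given here needs neither diagrams nor the results of Adian and Remmers. We start with partial injections that satisfy $R$. The condition on $RG(P)$ lets us extend them to everywhere defined injections that still satisfy $R$, and the condition on $LG(P)$ lets us extend them to surjective ones. Doing these two things alternately produces permutations that satisfy $R$, and the theorem follows at once. So does Adian's embedding theorem.

The ingredients have earlier sources. The connection between $E$-unitary inverse semigroups and the extension of partial injections to permutations is classical; see McAlister and Reilly \cite{MR} and Kellendonk and Lawson \cite{KL}. The set constructed in Lemma \ref{extend} is the universal globalization of a partial monoid action, due to Megrelishvili and Schr\"oder \cite{MS} and Hollings \cite{HO}. Lemma \ref{cancel} adapts the familiar induction behind Adian's theorem that a semigroup without right cycles is right cancellative \cite{AD}. Our contribution is to observe that this induction shows the globalization to act by injections, so that the construction can be repeated on alternate sides.

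\section{Main Theorem}

An {\it action} of $P$ on a set $\Omega$ assigns to each $x\in X$ a partial injection $p\mapsto p\cdot x$ of $\Omega$, in such a way that for each $(u,v)\in R$ the words $u$ and $v$ induce the same partial map (in particular, they have the same domain). Letting $x^{-1}$ act as the inverse of $x$, we obtain a partial injection $p\mapsto p\cdot w$ for every word $w\in(X\cup X^{-1})^*$.

An action on $\Omega'\supseteq\Omega$ {\it extends} an action on $\Omega$ if every equation $p\cdot x=q$ that holds in $\Omega$, with $x\in X$, also holds in $\Omega'$. The same is then true of every equation $p\cdot w=q$ with $w\in(X\cup X^{-1})^*$.

Our goal is the following statement, which is Theorem 2.1 of \cite{IMR}.

\begin{theorem}\label{main}
If $P=(X,R)$ is an Adian presentation, then $S=Inv\langle X\vert R\rangle$ is $E$-unitary.
\end{theorem}

The proof rests on one construction and two lemmas about it. Fix an action of $P$ on a set $\Omega$, which we may take to be disjoint from $X$.

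\begin{definition}\label{moves}
Let $W$ be the set of words $pa$ with $p\in\Omega$ and $a\in X^*$. If $p\cdot a$ is defined, we call it the {\it value} of $pa$; otherwise $pa$ has no value. A {\it move} with {\it tail} $t\in X^*$ is a replacement of one of two kinds:
\begin{enumerate}
\item[(i)] a {\it free move} $Ct\to Dt$, where $C,D\in W$ have values and these values are equal;
\item[(ii)] an {\it $R$-move} $Cut\to Cvt$, where $C\in W$ and $(u,v)$ or $(v,u)$ is in $R$.
\end{enumerate}
For $A,B\in W$ we write $A\sim_n B$ if some finite (possibly empty) sequence of moves, at most $n$ of which are $R$-moves, leads from $A$ to $B$. We write $A\sim B$ if $A\sim_n B$ for some $n$.
\end{definition}

Moves are reversible, so $\sim$ is an equivalence relation. A free move clearly preserves values, and so does an $R$-move, because the two sides of a relation induce the same partial map. Hence
\begin{equation}\label{value}
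\text{if $A\sim B$ and $A$ has a value, then $B$ has the same value.}
\end{equation}

\begin{lemma}\label{cancel}
Suppose that $RG(P)$ has no cycle. If $A,B\in W$, $c\in X^*$ and $Ac\sim_n Bc$, then $A\sim_n B$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, assuming the lemma for all smaller numbers and all $A,B,c$. Since letters can be cancelled one at a time, it is enough to treat the case in which $c$ is a letter $x$.

Take a sequence of moves from $Ax$ to $Bx$ with at most $n$ $R$-moves, and cut it at every word that ends in $x$. Consider one of the pieces. It leads from a word $A'x$ to a word $B'x$, it contains some number $m\le n$ of $R$-moves, and none of its intermediate words ends in $x$. The numbers $m$ for the various pieces add up to at most $n$, so it suffices to show that $A'\sim_m B'$.

\textit{Case 1:} The word $A'x$ has a value. By \eqref{value}, $B'x$ has the same value. Since $x$ acts injectively on $\Omega$, the words $A'$ and $B'$ have equal values, and $A'\to B'$ is a free move.

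\textit{Case 2:} The first move has a non-empty tail. Then its result ends in $x$, so this move is the whole piece. Deleting the last letter of its tail gives a move $A'\to B'$ of the same kind.

\textit{Case 3:} The word $A'x$ has no value and the first move has an empty tail. By \eqref{value}, no word in the piece has a value. So all these words end in letters of $X$, and every move with an empty tail is an $R$-move. Such a move carries the last letter along the edge of $RG(P)$ that belongs to the relation used, while all other moves leave the last letter unchanged. Thus the last letter traces a walk in $RG(P)$ that leaves $x$ at the first move and does not return to $x$ until the last move. As $RG(P)$ has no cycle, these two moves are distinct, and the walk returns along the edge by which it left. Let $u=u'x$ and $v$ be the two sides of the relation belonging to this edge. Then the piece has the form
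\[
A'x=Cu\ \to\ Cv\ \to\ \cdots\ \to\ Dv\ \to\ Du=B'x
\]
with $C,D\in W$ and $Cv\sim_{m-2}Dv$. The induction hypothesis gives $C\sim_{m-2}D$. Appending $u'$ to every tail, we get $A'=Cu'\sim_{m-2}Du'=B'$.
\end{proof}

\begin{lemma}\label{extend}
Let an action of $P$ on $\Omega$ be given.
\begin{enumerate}
\item[(i)] If $RG(P)$ has no cycle, then the action extends to one in which every $x\in X$ is everywhere defined.
\item[(ii)] If $LG(P)$ has no cycle, then the action extends to one in which every $x\in X$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Omega'$ be the set of $\sim$-classes $[A]$ of words $A\in W$, and put $[A]\cdot x=[Ax]$. This map is well defined, since appending $x$ to the tail of a move gives a move, and it is injective by Lemma \ref{cancel}. For $(u,v)\in R$ we have $[Au]=[Av]$. So $P$ acts on $\Omega'$, with every letter everywhere defined. By \eqref{value} the map $p\mapsto[p]$ is injective, and we use it to identify $\Omega$ with a subset of $\Omega'$. If $p\cdot x=q$ in $\Omega$, then $px\to q$ is a free move, so $[p]\cdot x=[q]$.

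(ii) Let $P'$ be obtained from $P$ by writing both sides of every relation backwards, so that $RG(P')=LG(P)$. Replacing each partial injection by its inverse turns actions of $P$ into actions of $P'$ and conversely, and it respects extensions. So we may invert, apply (i) to $P'$, and invert again.
\end{proof}

\begin{Cor}\label{perm}
Every action of an Adian presentation extends to an action by permutations.
\end{Cor}

\begin{proof}
Start with an action on $\Omega_0$ and apply the two parts of Lemma \ref{extend} alternately. This gives successive extensions $\Omega_0\subseteq\Omega_1\subseteq\Omega_2\subseteq\cdots$ in which the letters are everywhere defined on $\Omega_1,\Omega_3,\ldots$ and surjective on $\Omega_2,\Omega_4,\ldots$. For each $x\in X$, the union of the partial injections assigned to $x$ is therefore a permutation of $\Omega_\infty=\bigcup_k\Omega_k$. Any $p\in\Omega_\infty$ lies in some $\Omega_k$ with $k$ odd, and there $p\cdot u$ and $p\cdot v$ are defined and equal for every $(u,v)\in R$. Hence these permutations satisfy $R$.
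\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Proposition \ref{wp} we may regard $S$ as an inverse subsemigroup of some $I(\Omega_0)$. The generators of $S$ then give an action of $P$ on $\Omega_0$. By Corollary \ref{perm} it extends to an action by permutations on a set $\Omega_\infty$, that is, to an action of the group $G$. Suppose that $w\in(X\cup X^{-1})^+$ equals $1$ in $G$. Then $w$ fixes every point of $\Omega_\infty$, so the partial injection that $w$ induces on $\Omega_0$ is the identity on its domain. Thus $w$ represents an idempotent of $S$, and $S$ is $E$-unitary.
\hfill$\Box$

\bigskip

We end by noting that the embedding theorem of Adian and Remmers, which was not used above, is another consequence of Corollary \ref{perm}.

\begin{Cor}
For every Adian presentation $(X,R)$, the natural map from $Sgp\langle X\vert R\rangle$ to $G=Gp\langle X\vert R\rangle$ is injective.
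\end{Cor}

\begin{proof}
Let every letter act as the empty map on $\Omega=\{p\}$. Then $p$ is the only word in $W$ that has a value, so free moves change nothing. Hence, for $a,b\in X^+$, we have $pa\sim pb$ exactly when $a=b$ in $Sgp\langle X\vert R\rangle$. By Corollary \ref{perm}, the action on $\Omega'$ constructed in Lemma \ref{extend}(i) extends to an action of $G$. So $a=b$ in $G$ implies $[pa]=[p]\cdot a=[p]\cdot b=[pb]$.
\end{proof}

\end{document}
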